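\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\openone}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Similarity matters: an exact entanglement threshold for the
mixing of multimode Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when an exchange interaction entangles two
independent Gaussian states with any number of modes. It does so if and
only if a similarity parameter of the inputs, obtained from one
eigenvalue problem, is smaller than $4\tau(1-\tau)$, where $\tau$ is
the transmissivity. The condition detects bound entanglement, and for
single modes it reduces to the fidelity criterion of Olivares and
Paris. It follows from a one-parameter extension of the partial
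transposition test, which we prove to be necessary and sufficient for
the separability of every bipartite Gaussian state. We also show that
fidelity and purities alone cannot decide the multimode problem, and we
find a sufficient fidelity threshold which is independent of the number
of modes and optimal for balanced mixing.
\end{abstract}
\maketitle

Letting two Gaussian states (GS) interfere is the standard way to
prepare continuous variable entanglement \cite{revs}, and it has been
used for this purpose since the first teleportation experiments
\cite{fur:98}. The inputs must be nonclassical \cite{kim:02}, and their
squeezing determines whether a suitable passive device can entangle
them \cite{wol:03}. For a given device and two single-mode inputs,
Olivares and Paris \cite{oli:11} found the complete answer: the output
is entangled precisely when the input fidelity is below a threshold
fixed by the purities, the coupling and a displacement factor. Their
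criterion was later tested with light \cite{pec:17}.

That result rests on the equivalence between separability and
positivity of the partial transpose (PPT) \cite{sim:00}, which fails as
soon as each party holds two modes \cite{wer:01}. The equivalence
survives for special families, such as isotropic or mono-symmetric GS
\cite{lam:18}. Otherwise separability is decided by a nonlinear
iteration \cite{gie:01} or by a semidefinite program
\cite{hyl:06,lam:18}, and recent studies of multimode GS still describe
it through a search over local covariance matrices
\cite{shc:26,mis:26}. As for the generation of entanglement, it is
known that a GS which stays PPT under \emph{all} passive
transformations also stays separable \cite{lam:18}, and general
conditions for producing a nonpositive partial transpose (NPT) have
recently been obtained \cite{fri:26}. To our knowledge, no exact
threshold condition on the inputs is available for the mixing of
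multimode states.

In this Letter we derive such a condition, for any number of modes and
any coupling strength. We first prove that inserting a phase in the PPT
test makes it complete for all bipartite GS. For mixed beams this phase
amounts to a shorter interaction time, so that the output is entangled
if and only if it is NPT or has been NPT earlier. This yields our main
result, a sharp threshold on a similarity parameter of the inputs.
Finally, we establish what the fidelity itself can and cannot certify
beyond one mode.

We collect the quadratures of $n$ modes in $R=(q_1,p_1,\dots,q_n,p_n)^T$,
with $[R_h,R_k]=J_{hk}$. Here $J=i\Omega$ and $\Omega$ is the
symplectic form, so that $J=J^\dag=-J^*$ and $J^2=\id$. A GS is
specified by $\langle R\rangle$ and by the covariance matrix (CM)
$\sigma_{hk}=\langle R_hR_k+R_kR_h\rangle-2\langle R_h\rangle\langle
R_k\rangle$. The vacuum has $\sigma=\id$, twice the value used in
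Ref.~\cite{oli:11}. A real symmetric matrix is a CM if and only if
$\sigma\ge\pm J$, and it is then positive definite. The eigenvalues of
$\sigma J$ are $\pm\nu_j$, where $\nu_j\ge1$ are the symplectic
eigenvalues, and the purity is $\mu=\prod_j\nu_j^{-1}$. We shall use
the theorem of Werner and Wolf \cite{wer:01}: a GS of two parties $A$
and $B$, with CM $\Sigma$, is separable if and only if
\begin{equation}\label{WW}
\Sigma\ge\gamma_A\oplus\gamma_B,\qquad \gamma_X\ge\pm J_X ,
\end{equation}
for some real symmetric $\gamma_X$, $X=A,B$. The unknown matrices
$\gamma_X$ can be traded for a single angle. With $\|\cdot\|$ denoting
the largest singular value, we have the following:

\begin{theorem}\label{th:phase}
A bipartite GS with CM $\Sigma$ and any number of modes on each side is
separable if and only if
\begin{equation}\label{w}
w(\phi)\equiv\big\|\Sigma^{-1/2}
(J_A\oplus e^{i\phi}J_B)\,\Sigma^{-1/2}\big\|\le1
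\end{equation}
for every real $\phi$.
\end{theorem}

\begin{proof}
Write $J_\phi=J_A\oplus e^{i\phi}J_B$. Condition (\ref{w}) is
equivalent to
\begin{equation}\label{uv}
|u^\dag J_\phi v|\le\tfrac12\,(u^\dag\Sigma u+v^\dag\Sigma v)
\end{equation}
for all complex vectors $u$ and $v$.

We begin with necessity. If $\gamma\ge\pm J$, then
\begin{align*}
4\,{\rm Re}\,u^\dag Jv&=(u+v)^\dag J(u+v)-(u-v)^\dag J(u-v)\\
&\le 2\,(u^\dag\gamma u+v^\dag\gamma v),
\end{align*}
and, since the phase of $v$ is free, the real part may be replaced by
the modulus. Applying this to each party and using Eq.~(\ref{WW}) gives
Eq.~(\ref{uv}).

We turn to sufficiency. Let $\cK$ be the set of Hermitian matrices $H$
such that $H\ge\gamma_A\oplus\gamma_B$ for some \emph{Hermitian}
$\gamma_X\ge\pm J_X$. This set is convex, and it is closed because
$0\le\gamma_A\oplus\gamma_B\le H$ keeps the $\gamma_X$ bounded. If
$\Sigma\in\cK$, the real matrices $(\gamma_X+\gamma_X^*)/2$ satisfy
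Eq.~(\ref{WW}) and the state is separable. Suppose then that
Eq.~(\ref{uv}) holds but $\Sigma\notin\cK$. There is a Hermitian $Z$
with
\begin{equation}\label{sep}
\Tr[Z\Sigma]<\inf_{H\in\cK}\Tr[ZH].
\end{equation}
Adding a positive matrix to $H$ keeps it in $\cK$, hence $Z\ge0$.
Since every $H\in\cK$ is positive, adding a small positive multiple of
$\id$ to $Z$ preserves Eq.~(\ref{sep}). We may therefore take
$Z=KK^\dag$ with $K$ square and invertible.

Let $K_X$ be the block of rows of $K$ belonging to party $X$, and put
$T_X=K_X^\dag J_XK_X$. The pseudoinverse $K_X^+$ obeys $K_XK_X^+=\id$,
while $K_X^+K_X$ is the orthogonal projector onto the range of
$K_X^\dag$, which contains the range of $T_X$. Thus
$\gamma_X=(K_X^+)^\dag|T_X|K_X^+$ satisfies
$K_X^\dag\gamma_XK_X=|T_X|$ and
\begin{equation*}
\gamma_X\mp J_X=(K_X^+)^\dag\,(|T_X|\mp T_X)\,K_X^+\ge0 .
\end{equation*}
Choosing $H=\gamma_A\oplus\gamma_B$ in Eq.~(\ref{sep}), we obtain
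\begin{equation}\label{contra}
\Tr[K^\dag\Sigma K]<\Tr|T_A|+\Tr|T_B| .
\end{equation}
Now write $|T_X|=T_XU_X$ with $U_X$ unitary, and let $\{e_j\}$ be an
orthonormal eigenbasis of $U_A^\dag U_B$, with eigenvalues
$e^{i\phi_j}$. The vectors $f_j=U_Ae_j$ form another orthonormal basis,
and $U_Be_j=e^{i\phi_j}f_j$. Hence, by Eq.~(\ref{uv}),
\begin{align*}
\Tr|T_A|+\Tr|T_B|&=\sum_je_j^\dag\,(T_A+e^{i\phi_j}T_B)\,f_j\\
&=\sum_j(Ke_j)^\dag J_{\phi_j}(Kf_j)\\
&\le\Tr[K^\dag\Sigma K],
\end{align*}
in contradiction with Eq.~(\ref{contra}).
\end{proof}

At $\phi=0$, Eq.~(\ref{w}) is the uncertainty relation. At $\phi=\pi$
it is the PPT test, since $1/w(\pi)$ is the minimum symplectic
eigenvalue $\tilde\lambda$ of the partially transposed CM. The
intermediate phases thus detect all Gaussian bound entanglement. For
real vectors, Eq.~(\ref{uv}) gives the familiar variance criteria
\cite{sim:00,dua:00}, and the separating matrix $Z$ plays the role of
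the witnesses of Ref.~\cite{hyl:06}. Replacing two unitaries by scalar
phases is a standard device of operator theory, where related
statements, such as Ando's theorem on the numerical radius, are well
known \cite{ando}.

Let us now mix two independent $n$-mode GS $\varrho_k$, with CMs
$\sigma_k$ and purities $\mu_k$, $k=1,2$, through
$H_I=ig\sum_j(a_j^\dag b_j-a_jb_j^\dag)$, for a time
$0\le t\le\pi/(2g)$. Up to a choice of phase for the $b_j$, this is the
interaction of Ref.~\cite{oli:11} acting on each pair of modes. The
modes within one input may be arbitrarily correlated, so the problem
does not split into single-mode ones. The output $\varrho_{12}$ has CM
$\Sigma=(O\otimes\id)\,\Sigma_0\,(O\otimes\id)^T$, where
\begin{equation}\label{out}
\Sigma_0=\sigma_1\oplus\sigma_2,\qquad
O=\begin{pmatrix}\sqrt{\tau}&\sqrt{1-\tau}\\
-\sqrt{1-\tau}&\sqrt{\tau}\end{pmatrix},
\end{equation}
and $\tau=\cos^2(gt)$. We measure the strength of the mixing by
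$\eta=4\tau(1-\tau)=\sin^2(2gt)$.

To compare the inputs, consider the $2n\times2n$ generalized eigenvalue
problem
\begin{equation}\label{pencil}
\det\big[\,p^2\sigma_1J\sigma_2-J+c\,p\,(\sigma_2-\sigma_1)\big]=0
\end{equation}
in the unknown $c$. Let $c_p$ be its largest root in $[0,1]$, with
$c_p=0$ if there is none, and define the \emph{similarity}
\begin{equation}\label{S}
\cS(\varrho_1,\varrho_2)=1-\lim_{p\to1^+}c_p^2 .
\end{equation}
It does not depend on the coupling or on the first moments. As shown
below, the limit exists and serves only to handle degenerate cases. Our
main result is the following:

\begin{theorem}\label{th:main}
For any two $n$-mode GS and any $\tau\in[0,1]$, these statements are
equivalent:

(i) $\varrho_{12}$ is entangled;

(ii) the same inputs give an NPT output for some mixing strength
$\eta'\le4\tau(1-\tau)$;

(iii) $\cS(\varrho_1,\varrho_2)<4\tau(1-\tau)$.
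\end{theorem}

\begin{proof}
We first show that (i) and (ii) are equivalent. Since $O$ is
orthogonal, Eq.~(\ref{out}) gives
\begin{equation*}
w(\phi)=\big\|\Sigma_0^{-1/2}(V\otimes J)\,\Sigma_0^{-1/2}\big\|,
\end{equation*}
where $V=O^T{\rm diag}(1,e^{i\phi})\,O$ is a $2\times2$ unitary with
$|V_{12}|^2=\eta\sin^2(\phi/2)$. Every $2\times2$ unitary with
$|V_{12}|^2=x$ has the form $D_1V_xD_2$, with $D_1$ and $D_2$ diagonal
unitaries and
\begin{equation*}
V_x=\begin{pmatrix}\sqrt{1-x}&\sqrt{x}\\
\sqrt{x}&-\sqrt{1-x}\end{pmatrix}.
\end{equation*}
The inputs being independent, $\Sigma_0$ is block diagonal and commutes
with the matrices $D_k\otimes\id$, which therefore drop out of the
norm. In terms of the Hermitian matrix
$L(x)=\Sigma_0^{-1/2}(V_x\otimes J)\,\Sigma_0^{-1/2}$, we find
\begin{equation}\label{wL}
w(\phi)=\big\|L\big(\eta\sin^2(\phi/2)\big)\big\| .
\end{equation}
The case $\phi=\pi$ shows that $\|L(x)\|=1/\tilde\lambda(x)$, where
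$\tilde\lambda(x)$ refers to the output at mixing strength $x$. As
$\phi$ varies, the argument in Eq.~(\ref{wL}) covers $[0,\eta]$. By
Theorem~\ref{th:phase}, $\varrho_{12}$ is entangled if and only if
$\tilde\lambda(\eta')<1$ for some $\eta'\le\eta$, which is (ii).

Next, let $\eta_{\rm e}$ be the infimum of the set
$\{x\in[0,1]:\|L(x)\|>1\}$, with $\eta_{\rm e}=1$ if the set is empty.
The set is open in $[0,1]$, and it does not contain $0$ because
$\sigma_k\ge\pm J$. Hence (ii) is equivalent to $\eta_{\rm e}<\eta$,
and it remains to prove that $\eta_{\rm e}=\cS$. Put $c=\sqrt{1-x}$ and
multiply $p\Sigma_0+V_x\otimes J$ on the right by $\id\otimes J$. The
off-diagonal blocks become $\sqrt{x}\,\id$, so that
\begin{align}
&\det[p\Sigma_0+V_x\otimes J]
=\det[(p\sigma_1J+c)(p\sigma_2J-c)-x]\nonumber\\
&\quad=(-1)^n\det[\,p^2\sigma_1J\sigma_2-J+c\,p\,(\sigma_2-\sigma_1)].
\label{dets}
\end{align}
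Thus $c$ solves Eq.~(\ref{pencil}) exactly when $-p$ is an eigenvalue
of $L(x)$. Since $L^*=-L$, the spectrum of $L$ is symmetric and its
lowest eigenvalue is $-\|L\|$. For $p>1$ we have $\|L(0)\|<p$. By
continuity, $1-c_p^2$ is then the smallest $x$ with $\|L(x)\|\ge p$,
and it equals $1$ if there is no such $x$. As $p\to1^+$ this number
decreases to $\eta_{\rm e}$.
\end{proof}

One may set $p=1$ directly whenever all the symplectic eigenvalues of
the inputs exceed $1$ and the largest root of Eq.~(\ref{pencil}) in
$(0,1)$, if there is one, is simple. Indeed, $\Sigma_0+V_x\otimes J$ is
then positive definite from $x=0$ up to that root, where its
determinant changes sign.

The pairs that no coupling can entangle have a simple description:

\begin{corollary}\label{cor}
The output is separable for every $\tau$ if and only if it is PPT for
every $\tau$, i.e., $\cS=1$. This happens if and only if there is a CM
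$\gamma$ with $\sigma_1\ge\gamma$ and $\sigma_2\ge\gamma$, that is,
both inputs arise from one and the same GS by classical Gaussian
displacements.
\end{corollary}

\begin{proof}
The first claim is contained in Theorem~\ref{th:main}. If the output is
separable at $\tau=1/2$, we undo the rotation $O$ in Eq.~(\ref{WW}),
and the diagonal blocks give $\sigma_k\ge(\gamma_A+\gamma_B)/2$.
Conversely, $\Sigma_0\ge\gamma\oplus\gamma$ implies
$\Sigma\ge\gamma\oplus\gamma$ for every $\tau$.
\end{proof}

The similarity shares several properties with the fidelity. It lies in
$[0,1]$, it is symmetric, and it equals $1$ for identical states. It
also cannot decrease when the same Gaussian channel acts on both
inputs, because on the CM this operation commutes with the mixing and
is thus local at the output.

For $n=1$ we recover the criterion of Ref.~\cite{oli:11}. Let
$\Delta=\det[\sigma_1+\sigma_2]$ and
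$\delta=(\mu_1^{-2}-1)(\mu_2^{-2}-1)$. At $p=1$ the determinant
(\ref{dets}) equals $\delta-xE$, where
$E=-\det[\sigma_1-\sigma_2]=\Delta-2\mu_1^{-2}-2\mu_2^{-2}$, and the
case $p>1$ follows from $\sigma_k\to p\sigma_k$. Therefore
$\cS=\delta/E$ if $E>\delta$, and $\cS=1$ otherwise. For $\eta>0$,
condition (iii) becomes $\Delta>2\mu_1^{-2}+2\mu_2^{-2}+\delta/\eta$.
For equal first moments the fidelity
$F=(\Tr|\sqrt{\varrho_1}\sqrt{\varrho_2}|)^2$ is
$2/(\sqrt{\Delta+\delta}-\sqrt\delta)$ \cite{scu:98}, and the condition
reads
\begin{equation}\label{Fe}
F<F_{\rm e}=\frac{2\mu_1\mu_2\sqrt\eta}
{\sqrt{g_-+\eta g_+}-\sqrt{\eta g_-}},
\end{equation}
with $g_\pm=(1\pm\mu_1^2)(1\pm\mu_2^2)$. This is the Olivares--Paris
threshold.

Theorem~\ref{th:main} also gives the whole history of the entanglement.
If $\cS<1$, it appears at $t_{\rm e}=\arcsin(\sqrt{\cS})/(2g)$ and
lasts without interruption until $\pi/(2g)-t_{\rm e}$. Arbitrarily soon
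after its birth it is NPT, and hence distillable \cite{gie:01b}.
Moreover, the least $p\ge1$ for which $p\Sigma$ is separable, a known
monotone under local Gaussian operations and classical communication
\cite{gie:02}, is
$\max\{1,\max_{\eta'\le\eta}1/\tilde\lambda(\eta')\}$ by
Eqs.~(\ref{w}) and (\ref{wL}). It never decreases as the mixing
approaches balance.

Distillability, in contrast, can be lost along the way. Take $n=2$ and
\begin{equation*}
\sigma_1=\begin{pmatrix}\id&0\\0&3\,\id\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}3\,\id&\sqrt5\,\zeta\\
\sqrt5\,\zeta&3\,\id\end{pmatrix},
\end{equation*}
with $\zeta={\rm diag}(1,-1)$. The first input is the vacuum together
with a thermal mode with one mean photon, and the second is a two-mode
squeezed thermal state. For $c=|2\tau-1|<1$, the PPT condition
$\Sigma_0+V_\eta\otimes J\ge0$ is equivalent, by a Schur complement, to
$\sigma_2\ge cJ+\eta J(\sigma_1+cJ)^{-1}J$. On a mode of $\varrho_1$
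with CM $\nu\id$, the right-hand side takes the values
$(1\pm c\nu)/(\nu\pm c)$ on the eigenvectors $J=\pm1$. Since $\zeta$
exchanges these eigenvectors, the condition splits into
\begin{equation*}
\begin{pmatrix}2&\sqrt5\\
\sqrt5&3-\frac{1\pm3c}{3\pm c}\end{pmatrix}\ge0 ,
\end{equation*}
that is, $c\le1/5$. The output is NPT for arbitrarily weak mixing, so
$\cS=0$ and it is entangled for all $0<\tau<1$. Yet it is PPT for
$2/5\le\tau\le3/5$, where the entanglement is therefore bound
\cite{hor:98}. Gaussian bound entanglement has been obtained before
with interferometric networks \cite{dig:11} and predicted under noisy
evolution \cite{sin:25}. Here it is reached by tuning one
transmissivity, with a single nonclassical source.

Let us now ask what the fidelity says when $n\ge2$. We write
$\Gamma=\exp[-d^T(\sigma_1+\sigma_2)^{-1}d]$, where $d$ is the
difference between the first moments of the inputs.

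\begin{theorem}\label{th:fid}
Let $0<\tau<1$, $m=\max\{1,1/(2\sqrt\eta)\}$, and
\begin{equation}\label{Fstar}
F_*=\prod_{k=1,2}\sqrt{\mu_k}
\left[1+\frac{\sinh^2(m\ln\mu_k)}{m^2\eta}\right]^{-1/4}.
\end{equation}

(a) For every $n$, the output is NPT if
$\Tr[\varrho_1\varrho_2]<\Gamma F_*$, and in particular if
$F<\Gamma F_*$.

(b) For $\tau=1/2$ one has $F_*=2\mu_1\mu_2/\sqrt{g_+}$. For every
$n\ge2$ and all purities, no larger fidelity threshold guarantees
entanglement.

(c) For $n\ge2$ and $\mu_1\mu_2<1$, there are two pairs of zero-mean
inputs with purities $\mu_1,\mu_2$ and the same fidelity, such that one
gives a separable output and the other an entangled output, for all
$0<\tau<1$.
\end{theorem}

\begin{proof}
To prove (a), assume that the output is PPT. With $c=\sqrt{1-\eta}<1$,
the matrices $M_1=\sigma_1+cJ$ and $M_2=\sigma_2-cJ$ are positive
definite. Put $N_k=\eta JM_k^{-1}J$. The two Schur complements of
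$\Sigma_0+V_\eta\otimes J\ge0$ are $X=M_1-N_2\ge0$ and $Y=M_2-N_1\ge0$.
For $C>0$ we have the well-known inequality
\begin{equation*}
\det[C+X+Y]\det C\le\det[C+X]\det[C+Y],
\end{equation*}
which holds because $\det[\id+X^{1/2}C^{-1}X^{1/2}]$ cannot increase
when $C$ is replaced by $C+Y$. We choose $C=N_1+N_2$. Then
$C+X+Y=\sigma_1+\sigma_2$ and
$\det C=\eta^{2n}\Delta/(\det M_1\det M_2)$, where again
$\Delta=\det[\sigma_1+\sigma_2]$. Hence
\begin{align*}
\eta^{2n}\Delta^2&\le\prod_k\det[M_k+N_k]\det M_k\\
&=\prod_k\det[(M_kJ)^2+\eta].
\end{align*}
Let $\nu_{kj}=e^{x_{kj}}$ be the symplectic eigenvalues of $\sigma_k$,
so that $x_{kj}\ge0$ and $\sum_jx_{kj}=-\ln\mu_k$. Each $\nu=e^x$
contributes to the last product the factor
\begin{equation*}
[(\nu+c)^2+\eta][(\nu-c)^2+\eta]=4\eta\nu^2\,(1+\eta^{-1}\sinh^2x).
\end{equation*}
Using $\Tr[\varrho_1\varrho_2]=2^n\Gamma/\sqrt\Delta$ \cite{revs}, we
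arrive at
\begin{equation}\label{ov}
\Tr[\varrho_1\varrho_2]\ge\Gamma\sqrt{\mu_1\mu_2}\,
\prod_{k,j}(1+\eta^{-1}\sinh^2x_{kj})^{-1/4}.
\end{equation}
Since $m\ge1$, we have $m\sinh x\le\sinh(mx)$ for $x\ge0$. Thus
$1+\eta^{-1}\sinh^2x\le h(mx)$, where $h(y)=1+\kappa\sinh^2y$ and
$\kappa=1/(m^2\eta)\le4$. For $y,z\ge0$ the addition formula gives
\begin{equation*}
\sinh^2(y+z)\ge\sinh^2y+\sinh^2z+4\sinh^2y\,\sinh^2z,
\end{equation*}
so that $h(y)h(z)\le h(y+z)$. The right-hand side of Eq.~(\ref{ov}) is
therefore at least $\Gamma F_*$. Finally,
$F\ge\Tr[\varrho_1\varrho_2]$, because the trace norm dominates the
Hilbert--Schmidt norm. This proves (a).

For (b) and (c) it suffices to treat $n=2$, leaving any further modes
in the vacuum. Consider the zero-mean states with
$\sigma_1={\rm diag}(\mu_1^{-2},1,1,1)$ and
$\sigma_2={\rm diag}(1,1,\mu_2^{-2},1)$. Both CMs dominate $\id$, so
the output is always separable by Corollary~\ref{cor}. The fidelity is
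a product of two overlaps with the vacuum,
$F_0=2\mu_1\mu_2/\sqrt{g_+}$. This is the value of Eq.~(\ref{Fstar}) at
$\eta=1$, which proves (b).

As a second pair, let the first mode of $\varrho_k$ be thermal with
purity $\mu_k$. Let the second mode be the vacuum in $\varrho_1$, and a
squeezed vacuum with parameter $r>0$ in $\varrho_2$. The second modes
become entangled for all $0<\tau<1$, by Eq.~(\ref{Fe}). The fidelity is
$F_{\rm th}/\cosh r$, where the fidelity $F_{\rm th}$ of the thermal
states is at least their overlap $2\mu_1\mu_2/(\mu_1+\mu_2)$. Since
$g_+-(\mu_1+\mu_2)^2=(1-\mu_1\mu_2)^2>0$, we have $F_{\rm th}>F_0$, and
some $r>0$ gives $F=F_0$. This proves (c).
\end{proof}

Part (c) explains why the fidelity must be replaced by another quantity
in an exact multimode criterion. The threshold (\ref{Fe}) is not even
sufficient for $n\ge2$: at $\tau=1/2$ the separable pair above has
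$F_0<F_{\rm e}$ whenever both inputs are mixed. On the other hand,
part (a) certifies distillable entanglement of zero-mean inputs from
one overlap and two purities, with no knowledge of the number of modes.
As a threshold on the overlap, $F_*$ is also optimal for $\mu_1=\mu_2$
and $\eta\ge1/4$, since the single-mode pairs with $F=F_{\rm e}$ attain
it. We have not determined the best multimode threshold on $F$ for
$\tau\ne1/2$. Theorem~\ref{th:main} is exact in that regime too.

Our results extend in two directions. If the couplings differ from mode
to mode, or the parties hold different numbers of modes,
Theorem~\ref{th:phase} still decides the separability of the output. If
the inputs are non-Gaussian with finite second moments,
Eq.~(\ref{WW}) remains necessary for separability \cite{wer:01}. Then
$\cS<4\tau(1-\tau)$, with $\cS$ computed from the input CMs, still
implies entanglement, and no test based only on first and second
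moments can detect more.

In conclusion, the mixing of two GS with any number of modes is
governed by one number attached to the inputs: the output is entangled
exactly when their similarity is below $4\tau(1-\tau)$. The single-mode
fidelity criterion is the simplest instance of this law. With more
modes the fidelity provides only a sufficient condition, whose optimal
form we have found for balanced mixing, and entanglement that is born
distillable may later become bound. The underlying phase criterion
applies to every bipartite GS, and it suggests a simple way to prepare
and certify bound entanglement with Gaussian light.

\end{document}
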